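# Sharp accuracy and order-one stability of the Maxwell–Stefan system in the diffusion asymptotics of the Boltzmann multi-species equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bondesan and Briant proved that a Maxwell–Stefan Maxwellian of amplitude $O(\varepsilon)$ is stable for the diffusively scaled Boltzmann multi-species equation, up to an error $O(\varepsilon)$. We determine the true size of this error. For kernels $|v-v_*|^\gamma b_{ij}$, the exact diffusion matrix exceeds the Maxwell–Stefan one by at most an optimal factor $K_\gamma$, which is independent of the mixture and equals $32/9\pi$ for hard spheres. The worst relative error of the Maxwell–Stefan solution lies between $0.116\gamma$ and $0.182\gamma$. We also prove global stability for data that are of size $O(\varepsilon)$ only in their momentum and pressure variations. Locally in time, we allow arbitrarily large ill-prepared data, arbitrarily far from any Maxwellian.

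## 1. Introduction

Consider $N\ge2$ monatomic species with masses $m_i$ on $\mathbb T^3=(\mathbb R/2\pi\mathbb Z)^3$, with normalized measure. In the diffusive scaling, the distribution $F=(F_1,\dots,F_N)$ obeys
$$\partial_tF+\frac1\varepsilon v\cdot\nabla_xF=\frac1{\varepsilon^2}Q(F,F),\qquad Q_i(f,g)=\sum_j\int B_{ij}\,(f_i'g_j'^*-f_ig_j^*)\,d\sigma\,dv_*. \tag{1.1}$$
With $r=v-v_*$ and $m_{ij}=m_im_j/(m_i+m_j)$, the collision rule is
$$m_i(v'-v)=-m_j(v_*'-v_*)=m_{ij}(|r|\sigma-r).$$
We make one assumption on the kernels.

**(H)** $B_{ij}=B_{ji}=|r|^\gamma b_{ij}(\sigma\cdot r/|r|)$, where $\gamma\in[0,1]$ and $b_{ij}$ is bounded and positive almost everywhere.

It covers hard spheres and all the kernels of [BB].

At unit temperature, the flux-incompressible Maxwell–Stefan system is
$$\partial_tc_i+\operatorname{div}(c_iu_i)=0,\qquad-\nabla c_i=\sum_j c_ic_j\frac{u_i-u_j}{\Delta_{ij}},\qquad \sum_ic_iu_i=\bar u\sum_ic_i, \tag{1.2}$$
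where $\sum_ic_i$ is constant and $\bar u$ is a given divergence-free field. Its formal derivation [BGS, BGP] yields
$$\frac1{\Delta_{ij}}=\frac13m_{ij}^2\,b_{ij}^{(1)}\,\mathbb E|r|^{2+\gamma},\qquad b^{(1)}_{ij}=\int_{\mathbb S^2} b_{ij}\Big(1-\frac{\sigma\cdot r}{|r|}\Big)d\sigma,$$
where $r$ is a centred Gaussian vector of covariance $I/m_{ij}$.

Bondesan and Briant [BB] considered the Maxwellian $M^\varepsilon$ with densities $c_i=c_{i,\infty}+\varepsilon\tilde c_i$ and velocities $\varepsilon u_i$ solving (1.2). They proved that $\|F-M^\varepsilon\|\le\varepsilon\delta_B$ for all times, provided that this holds initially and $\tilde c,\bar u,\delta_B$ are small. Briant and Grec [BG] obtained the analogue for Fick's system, and Chen, Jiang and Luo [CJL] for a non-isothermal system.

In these theorems the error has the same order as the distance from $M^\varepsilon$ to the global equilibrium, and the data lie within $O(\varepsilon)$ of that equilibrium. Order-one variations were studied formally for mixtures in [TA]. For one species they were treated rigorously in planar or steady settings [HWWY, EGMW].

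Two questions therefore arise: how close is $F$ to $M^\varepsilon$, and which data are attracted to the diffusive regime? The answer to the first involves
$$K_\gamma=\frac{\Gamma(\frac{5+\gamma}2)\Gamma(\frac{5-\gamma}2)}{\Gamma(\frac52)^2}=\prod_{k\ge2}\Big(1-\frac{\gamma^2}{(2k+1)^2}\Big)^{-1},\qquad K_0=1,\quad K_1=\frac{32}{9\pi}.$$
It is classical that the Maxwell–Stefan coefficients underestimate diffusion, and that they do so by the factor $K_\gamma$ for a Lorentz gas [CC]. We prove that no mixture is worse; we know of no earlier proof. For the second question, we show that only the momentum and the pressure variation need to be $O(\varepsilon)$.

Several tools are borrowed. The energy method combines a macro-micro decomposition [LYY], compensating functionals [K] and the div-curl estimates of low Mach number theory [MS, A]. Decreasing Gaussian weights go back to Ukai [U]. The initial layer analysis adapts [ACGM, ACG] and the treatment of weakly inhomogeneous data in [AEP]. Related bounds for homogeneous mixtures appear in [GP, CGP].

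Section 2 states the results. Section 3 develops the Cauchy theory, and Section 4 compares its outcome with (1.2). Technical proofs are deferred to Section 5 and Appendix A.

## 2. Main results

### 2.1. Notations and conventions

Products of $N$-vectors are taken componentwise. We set $E=m|v|^2/2$, $\langle v\rangle=(1+|v|^2)^{1/2}$ and $\langle\varphi,f\rangle=\sum_i\int\varphi_if_i\,dv$. For $\beta>0$, the space $\mathcal X_\beta$ has norm $|f|^2=\langle e^{\beta E}f,f\rangle$, and $|f|_\pm=|\langle v\rangle^{\pm\gamma/2}f|$. The corresponding $H^s_x$ norms are $\|f\|_s$ and $\|f\|_{s,\pm}$.

A *solution* of (1.1) is a nonnegative distributional solution in $L^\infty_{loc}(H^3_x\mathcal X_\beta)$ for some $\beta>0$. Positive constants $C,\lambda$ may change from line to line and never depend on $\varepsilon$.

The conserved moments of $F$ are
$$n_i=\int F_i\,dv,\qquad P=\tfrac13\langle m|v|^2,F\rangle,\qquad J=\langle mv,F\rangle.$$
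We write $V=(n,P)$ and $U=(V,J)$, and denote their constant spatial means by $\bar V,\bar P,\bar J$. Let $\rho=\sum m_in_i$, $n_{\rm tot}=\sum n_i$ and $\theta=P/n_{\rm tot}$. We decompose
$$F=M_V+Z+G,\qquad M_V=n\Big(\frac m{2\pi\theta}\Big)^{3/2}e^{-E/\theta},\qquad Z=\frac{mv\cdot J}{\rho\theta}M_V,$$
and put $H=Z+G$. All the conserved moments of $G$ vanish.

Let $L_V=Q(M_V,\cdot)+Q(\cdot,M_V)$. Let $\Xi_V\dot U$ be the element of $\ker L_V$ with moments $\dot U$, and let $\Pi_V$ be the associated projection onto $\ker L_V$. Define
$$\mathcal T_V=(-L_V)^{-1}(I-\Pi_V),\qquad (\dot U,\dot U')_S=\langle\Xi_V\dot U/M_V,\Xi_V\dot U'\rangle .$$
The index $V$ is often dropped.

We identify $X\in\mathbb R^N$ with the variation $(X,0,0)$ of $U$. Then
$$\ell_X:=\frac{\Xi X}{M}=\frac Xn+\frac{X_{\rm tot}}{n_{\rm tot}}\Big(\frac32-\frac E\theta\Big),\qquad |X|_S^2=\sum_i\frac{X_i^2}{n_i}+\frac{3X_{\rm tot}^2}{2n_{\rm tot}}.$$
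The *exact diffusion matrix* $D(V)$ is defined by
$$(DX,X')_S=\langle v_1\ell_{X'},\mathcal T(v_1\ell_XM)\rangle. \tag{2.1}$$
It is symmetric and positive definite for $(\cdot,\cdot)_S$. At a constant pressure $P_0$, the *exact diffusion system* is
$$\partial_tc+\bar u\cdot\nabla c=\operatorname{div}\big(D(c,P_0)\nabla c\big). \tag{2.2}$$
Its temperature is $P_0/c_{\rm tot}$, so it includes heat conduction and thermal diffusion. Given $F$, we drive it by
$$\bar u^\varepsilon=\mathbb P\,\frac{\langle m|v|^2v,F\rangle}{5\varepsilon P_0},$$
where $\mathbb P$ is the Leray projection, which keeps the mean.

Call $X$ *isothermal* if $X_{\rm tot}=0$. For such $X$ and for $\theta=1$, set $D_0X=(n_iu_i)_i$, where
$$\sum_jn_in_j\frac{u_i-u_j}{\Delta_{ij}}=X_i,\qquad \sum_i n_iu_i=0.$$
System (1.2) is exactly (2.2) with $D_0$ in place of $D$.

### 2.2. Statement of the results and strategy

Fix $c_\infty\in(0,\infty)^N$, and let $P_\infty=\sum c_{i,\infty}$ and $\mu=M_{(c_\infty,P_\infty)}$. In the first two theorems we take $\beta=1$. Then $\|\cdot\|_0$ is equivalent to $\|f\|_\mu=(\int\langle f/\mu,f\rangle\,dx)^{1/2}$. For densities we write $\|X\|_\mu^2=\sum_i\int X_i^2/c_{i,\infty}$. Set
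$$[F]_\varepsilon=\|F-\mu\|_2+\varepsilon\|\nabla^3F\|_0+\varepsilon^{-1}\|(J,P-P_\infty)\|_1 .$$

**Theorem 2.1 (Stability).** *There are $\delta,\lambda,C>0$ such that the following holds for all $\varepsilon\in(0,1]$ and all $F^{\rm in}\ge0$ with $a:=[F^{\rm in}]_\varepsilon\le\delta$.*

*(i) Equation (1.1) has a unique global solution, and $[F(t)]_\varepsilon\le Ca$. If $F^{\rm in}$ has the same total masses, momentum and energy as $\mu$, then $[F(t)]_\varepsilon\le Cae^{-\lambda t}$.*

*(ii) System (2.2), with $P_0=P_\infty$, $\bar u=\bar u^\varepsilon$ and $c(0)=n^{\rm in}$, has a global solution. For all $t\ge0$,*
$$\|F-M_{(c,P_\infty)}\|_0\le Ca\varepsilon+C\|G^{\rm in}\|_0\,e^{-\lambda t/\varepsilon^2}.$$

**Theorem 2.2 (Accuracy of the Maxwell–Stefan system).**

*(i) For every mixture satisfying (H), every composition at $\theta=1$ and every isothermal $X$,*
$$(D_0X,X)_S\le(DX,X)_S\le K_\gamma\,(D_0X,X)_S .$$
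*The constant $K_\gamma$ is optimal. If $\gamma=0$, then $DX=D_0X$. If $\gamma>0$, the first inequality is strict for $X\neq0$.*

*(ii) In Theorem 2.1, assume $n^{\rm in}_{\rm tot}\equiv P_\infty$. If $\gamma=0$, then $c$ solves the nonlinear system (1.2). For every $\gamma$, the solution $c^{\rm MS}$ of (1.2) with $\bar u=0$ and datum $n^{\rm in}$ satisfies*
$$\|F-M_{(c^{\rm MS},P_\infty)}\|_\mu\le\tfrac12\sqrt{K_\gamma-1}\;\|n^{\rm in}-c_\infty\|_\mu+Ca(a+\varepsilon)+C\|G^{\rm in}\|_0e^{-\lambda t/\varepsilon^2}.$$

*(iii) Let $M^\varepsilon$ be the Maxwellian of [BB], with $\bar u=0$ and a fixed smooth $\tilde c^{\,\rm in}\ne0$. Let $F^{\rm in}=M^\varepsilon(0)$. The relative error*
$$\mathrm{err}=\lim_{\varepsilon\to0}\frac{\sup_{t\ge0}\|F-M^\varepsilon\|_\mu}{\varepsilon\|\tilde c^{\,\rm in}\|_\mu}$$
*exists, and vanishes if and only if $\gamma=0$. Its supremum over all such data and all mixtures with exponent $\gamma$ satisfies*
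$$0.116\,\gamma\le\sup\mathrm{err}\le\tfrac12\sqrt{K_\gamma-1}\le0.182\,\gamma .$$

The last theorem removes all smallness assumptions.

**Theorem 2.3 (Large data).** *Let $A\ge1$ and $\beta_0>0$. Consider $F^{\rm in}=F^0+\varepsilon f^{\rm in}\ge0$, where $F^0\ge0$ has zero momentum, constant pressure $P_0$ and densities $n_i^0\ge1/A$. Assume*
$$\|F^0\|_{H^4\mathcal X_{\beta_0}}+\|f^{\rm in}\|_{H^3\mathcal X_{\beta_0}}\le A .$$
*There are $\beta,T,\varepsilon_0,\delta,\lambda,C>0$, depending only on $A$, $\beta_0$ and the mixture, with the following property. For $\varepsilon\le\varepsilon_0$, equation (1.1) has a unique solution on $[0,T]$, and*
$$\|F(t)-M_{(c(t),P_0)}\|_{L^2\mathcal X_\beta}\le C\big(\varepsilon+e^{-\lambda t/\varepsilon^2}\big),$$
*where $c$ solves (2.2) with $\bar u=\bar u^\varepsilon$ and $c(0)=n^0$. If moreover $\|\nabla F^0\|_{H^3\mathcal X_{\beta_0}}+\|f^{\rm in}\|_{H^3\mathcal X_{\beta_0}}\le\delta$, then one can take $T=\infty$.*

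**Remark 2.4.**

1. Theorem 2.1 admits all data with $\|F^{\rm in}-\mu\|_3\le\delta'\varepsilon$, for some $\delta'>0$. It also admits perturbations of fixed size in composition, in temperature at constant pressure, and in the non-equilibrium part. Theorem 2.3 includes counter-streaming species with different temperatures.
2. As in [BB], $\bar u$ is a parameter of the macroscopic system. We prove that $\bar u^\varepsilon$ is bounded in $L^2_{loc}H^2$, but we do not derive an equation for its limit.
3. The errors are measured in $L^2$, without velocity derivatives. We do not obtain global solutions for large gradients, and we determine $\sup\mathrm{err}$ only within a factor $1.6$.

The strategy is to estimate $F$ at amplitude one in $H^2$ and the acoustic variables at amplitude $\varepsilon$ in $H^1$. Every singular nonlinear term in the first estimate contains $J$ or $G$, and the dissipation controls both at order $\varepsilon$.

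## 3. Cauchy theory and diffusion limit

### 3.1. Structural estimates

Let $Q^+$ be the gain part of $Q$, and let $|f|_{L^1_\beta}=\langle e^{\beta E},|f|\rangle$.

**Lemma 3.1.** *We have*
$$|Q(f,g)|_-\le C(|f||g|_++|f|_+|g|), \tag{3.1}$$
$$|Q(f,g)|_-+|Q^+(f,g)|_-+|Q^+(g,f)|_-\le C|f|_+|g|_{L^1_\beta}. \tag{3.2}$$

Let $\mathcal O_\beta=\{V:\ n_i>0,\ 0<\beta\theta<2\}$. The next lemma gives a weight that is equivalent to the fixed Gaussian but almost symmetrizes $L_V$.

**Lemma 3.2.** *Let $\mathcal K\subset\mathcal O_\beta$ be compact and let $\varsigma>0$. There is a positive weight $W$, smooth in $V\in\mathcal K$ and equal to $e^{-\beta E}$ for large $|v|$, such that $(f,g)_W=\langle f/W,g\rangle$ satisfies*
$$-(LG,G)_W\ge\lambda|G|_{W,+}^2\ \text{ if }\Pi G=0,\qquad |Lf|_{W,-}\le C|f|_{W,+},\tag{3.3}$$
$$|\langle\varphi,f\rangle|\le C|f|_{W,-},\qquad|(\varphi M,f)_W-\langle\varphi,f\rangle|\le\varsigma|f|_{W,-}.\tag{3.4}$$
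*Here $\varphi$ is any polynomial of degree at most four with coefficients bounded by one. The constants $\lambda,C$ do not depend on $\varsigma$. The bounds are uniform for exponents in $[3\beta/4,\beta]$, and $1/W$ is nondecreasing in the exponent.*

*Moreover, $\mathcal T_V$ is bounded from $|\cdot|_-$ to $|\cdot|_+$ with exponent $\beta/2$, and depends smoothly on $V$.*

**Lemma 3.3.** *Let $s\ge2$, and let $\beta(t)>0$ be smooth with $\beta'<0$. Every nonnegative datum in $H^s\mathcal X_{\beta(0)}$ generates a unique nonnegative local solution of (1.1). It is continuous in $H^s\mathcal X_{\beta(t)}$, satisfies $\|\langle v\rangle F\|_s\in L^2_t$, and continues as long as $\|F\|_s$ is bounded. The same holds without transport, or without the variable $x$.*

We now introduce the energy. Put
$$g=G/\varepsilon,\quad h=H/\varepsilon,\quad \mathsf j=J/\varepsilon,\quad p=(P-\bar P)/\varepsilon,\quad \mathfrak h=|J|+|G|,$$
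$$\Psi=(V-\bar V,J,G),\qquad\Theta=(\nabla\Psi,\mathsf j,g,p).$$
Kinetic components are measured with $|\cdot|$ in $\Psi$ and with $|\cdot|_+$ in $\Theta$. Define
$$\mathcal E=\|\Psi\|_2^2+\varepsilon^2\|\nabla^3\Psi\|_0^2+\|(\mathsf j,p)\|_1^2,\qquad\mathcal D=\|\Theta\|_2^2,\qquad \mathcal B=\|\Theta\|_{L^\infty}+\|\nabla\Theta\|_{L^4}.$$
Then $\mathcal E\le C\mathcal D$ and $\mathcal B\le C\|\Theta\|_0^{1/8}\mathcal D^{7/16}$.

**Proposition 3.4.** *Let $\mathcal K\subset\mathcal O_\beta$ be compact and convex. Consider a solution from Lemma 3.3 with $\beta(t)\in[3\beta/4,\beta]$, $V\in\mathcal K$ and $\mathfrak h\le1$. There are a functional $\mathcal L$ and a nondecreasing function $\Phi$ such that $\mathcal L\le\Phi(\mathcal E)\mathcal E$ and $\mathcal E\le\Phi(\mathcal L)\mathcal L$. Whenever $\mathcal E\le\Lambda$,*
$$\frac d{dt}\mathcal L+\lambda\mathcal D\le C|\bar J/\varepsilon|^2+\mathcal R,\qquad\mathcal R:=C_\Lambda\big(\mathcal E^{1/2}\mathcal B\,\mathcal D^{1/2}+\|\mathfrak h\|_{L^\infty}\mathcal D\big),\tag{3.5}$$
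$$\frac d{dt}\|G\|_W^2+\lambda\|g\|_{0,+}^2\le C\|\nabla\Psi\|_0^2+C_\Lambda\|\mathfrak h\|_{L^\infty}\big(\|g\|_{0,+}^2+\|(\mathsf j,\nabla\Psi)\|_0^2\big).\tag{3.6}$$
*Only $C_\Lambda$ depends on $\Lambda$, and no constant depends on $\beta'(t)$.*

**Lemma 3.5.** *Let $F^0$ be as in Theorem 2.3. The solution of $\partial_\tau F^h=Q(F^h,F^h)$ with $F^h(0)=F^0$ is global. For all sufficiently small $\beta$,*
$$\|F^h-M_{V^0}\|_2\le Ce^{-\lambda\tau},\qquad\|F^h\|_4\le C_\tau,\qquad\|\nabla F^h\|_3\le C_\tau\|\nabla F^0\|_{H^3\mathcal X_{\beta_0}}.$$
*The constants, and the threshold for $\beta$, are uniform over such $F^0$.*

Finally, $Q(F,F)=LG+Q(H,H)$, and $\mathcal T$ annihilates $\partial_tM$ and $Z$. Applying $\mathcal T$ to (1.1) therefore gives the exact identity
$$g=-\mathcal T(v\cdot\nabla M)-\varepsilon\,\partial_t(\mathcal TG)+\varepsilon\big[\mathcal TQ(h,h)-\mathcal T(v\cdot\nabla h)+(\partial_t\mathcal T)H\big].\tag{3.7}$$

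### 3.2. Proofs of Theorems 2.1 and 2.3

**Step 1 – Solutions near local equilibria.** Let $V^{\rm in}$ take values in a fixed compact subset of $\mathcal O_\beta$. Choose a compact convex neighbourhood $\mathcal K\subset\mathcal O_\beta$ of this set. We prove two claims.

**(a)** If $\mathcal E(0)$ is small and $\varepsilon\le1$, the solution is global and
$$\mathcal E(t)+\int_t^{t+1}\mathcal D\le Ce^{-\lambda t}\mathcal E(0)+C|\bar J/\varepsilon|^2.$$

**(b)** For each $A'$ there are $T,\delta'>0$ with the following property. If $\mathcal E(0)\le A'$ and $\varepsilon+\|G^{\rm in}\|_0\le\delta'$, the solution exists on $[0,T]$ and $\sup\mathcal E+\int_0^T\mathcal D\le C_{A'}$.

In both cases $V$ stays in $\mathcal K$, and
$$\|G(t)\|_0\le C\|G^{\rm in}\|_0e^{-\lambda t/\varepsilon^2}+C\varepsilon\sup\mathcal E^{1/2}.\tag{3.8}$$

On any finite interval we use the exponent $\beta-\iota t$, and let $\iota\to0$ at the end. The solution does not depend on $\iota$, by uniqueness. Estimate (3.8) follows from (3.6) whenever $\|\mathfrak h\|_{L^\infty}$ is small.

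For (a), note that $\mathcal R\le C\mathcal E^{1/2}\mathcal D$ and $\mathcal L\asymp\mathcal E\le C\mathcal D$ while $\mathcal E$ is small. The claim follows from (3.5) by continuity.

For (b), suppose that on $[0,T]$ we have $V\in\mathcal K$, $\sup\mathcal E+\int\mathcal D\le\Lambda$, and $\|\mathfrak h\|_{L^\infty}$ small in terms of $\Lambda$. From (3.6), $\|J\|_0\le\varepsilon\Lambda^{1/2}$ and $\|\partial_tV\|_0\le C_\Lambda\mathcal D^{1/2}$, interpolation with $H^2$ gives
$$\|\mathfrak h\|_{L^\infty}\le C_\Lambda\delta'^{1/4},\qquad\|V-V^{\rm in}\|_{L^\infty}\le C_\Lambda T^{1/8},\qquad\int_0^T\|\Theta\|_0^2\le C_\Lambda(T+\delta'^2).$$
Hence $\int_0^T\mathcal R\le C_\Lambda(T+\delta')^{1/16}$. If this is at most one and $T\le1$, then (3.5) bounds $\sup\mathcal E+\int\mathcal D$ in terms of $A'$ alone. Choose $\Lambda$ larger than this bound, and then $T$ and $\delta'$ small. All the assumptions are strictly improved, which proves (b).

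**Step 2 – The diffusion system.** Assume $\operatorname{div}\bar u=0$ and $\int_t^{t+1}\|\bar u\|_2^2\le Ca^2$. Set $Y=\sum_{|\alpha|=2}\int|\partial^\alpha c|_{S}^2$, with $S$ evaluated at $(c,P_0)$. While $c$ stays in a compact subset of $(0,\infty)^N$,
$$|(\partial_t+\bar u\cdot\nabla)S|\le C(|\nabla^2c|+|\nabla c|^2),\qquad\|[\partial^\alpha,\bar u\cdot\nabla]c\|_{L^{3/2}}\le C\|\bar u\|_2Y^{1/2}.$$
Since $D$ is positive for $S$, the Gagliardo–Nirenberg and Young inequalities give
$$Y'+\lambda\|\nabla^3c\|_0^2\le C(\|\bar u\|_2^2+Y^2)Y .$$
Suppose $Y(0)\le Ca^2$. The usual linearization scheme then produces a solution on $[0,T_a]$ with
$$Y(t)+\int_t^{t+1}\big(\|\nabla c\|_2^2+\|\partial_tc\|_1^2\big)\le C\,Y(0).$$
Here and below, time integrals are restricted to the interval of existence, and $C$ may increase with $a$. The range of $c$ is controlled by $\|c(t)-c(0)\|_0\le C\sqrt t$. If $a$ is small, $c$ stays close to its mean and $T_a=\infty$. The argument applies equally to $D_0$ on the hyperplane $c_{\rm tot}=P_\infty$.

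**Step 3 – Distance to the diffusion system.** Suppose $V\in\mathcal K$ and $\mathcal E(t)+\int_t^{t+1}\mathcal D\le a^2$. Then $\bar u^\varepsilon$ satisfies the hypothesis of Step 2. Let $c$ be as in that step, and let $d_0=|P_0-\bar P|+\|c(0)-n^{\rm in}\|_0$. We claim that
$$\|n(t)-c(t)\|_0\le C(a\varepsilon+d_0)\qquad(t\le T_a).\tag{3.9}$$

Let $\mathbf e_i$ be the canonical basis of $\mathbb R^N$, and set
$$\varphi_i=v\Big(\mathbf e_i-\frac{n_i}{5P}m|v|^2\Big).$$
Direct computation gives $\langle\varphi_i,Z\rangle=0$ and $(X,\varphi)_S=v\,\ell_X$. The second identity and isotropy imply
$$\langle\varphi,\mathcal T(v\cdot\nabla M)\rangle=D(V)\nabla n+O(|\nabla P|).$$
By energy conservation,
$$\frac{\langle m|v|^2v,h\rangle}{5P_0}=\bar u^\varepsilon+\partial_t\nabla\chi,\qquad\Delta\chi=-\frac{3(P-\bar P)}{5P_0}.$$
The mass equations therefore read
$$\partial_tn+\operatorname{div}\Big(\frac{P_0}Pn\,(\bar u^\varepsilon+\partial_t\nabla\chi)+\langle\varphi,g\rangle\Big)=0.$$
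Insert (3.7), and absorb the time derivatives into
$$\tilde n=n+\operatorname{div}\big(n\nabla\chi-\varepsilon\langle\varphi,\mathcal TG\rangle\big).$$
Since $\|\chi\|_3\le Ca\varepsilon$, we have $\|\tilde n-n\|_1\le Ca\varepsilon$. We obtain
$$\partial_t\tilde n+\operatorname{div}\big(\tilde n\bar u^\varepsilon-D(n,P_0)\nabla\tilde n\big)=\operatorname{div}f_1+f_2,$$
where $f_2=-\varepsilon\operatorname{div}\langle\varphi,\mathcal TQ(h,h)\rangle$ and
$$\|f_1\|_0\le C(\varepsilon+d_0)\mathcal D^{1/2},\qquad\|f_2\|_0\le C\varepsilon\mathcal D.$$
Indeed, $f_1$ consists of terms bounded by $\varepsilon|\nabla h|$, $\varepsilon|\nabla p|$, $|\partial_tV|(|\nabla\chi|+\varepsilon|H|)$, $|P-P_0|(|h|+|\nabla n|)$, $|\tilde n-n||\bar u^\varepsilon|$ and $|\nabla(\tilde n-n)|$.

The difference $\xi=\tilde n-c$ has constant mean, of size at most $d_0$. Test its equation with $\xi$ in the scalar product $S(c,P_0)$, and use Poincaré's inequality. This gives
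$$\frac d{dt}\|\xi\|_S^2+\lambda\|\xi\|_1^2\le C\big(\mathcal D+\|\nabla c\|_2^2+\|\partial_tc\|_1^2\big)\big(\|\xi\|_0^2+\varepsilon^2+d_0^2\big)+Cd_0^2 .$$
The first factor on the right has integral at most $Ca^2$ on unit intervals. Grönwall's lemma proves (3.9), uniformly in time when $a$ is small. The same estimate gives uniqueness for (2.2).

**Step 4 – Proof of Theorem 2.1.** When either side is small,
$$[F]_\varepsilon^2\asymp\mathcal E+|\bar V-(c_\infty,P_\infty)|^2+\varepsilon^{-2}|\bar P-P_\infty|^2,$$
and the last two terms are conserved. Part (i) is therefore Step 1(a). Part (ii) follows from (3.8), (3.9) and
$$\|F-M_{(c,P_0)}\|_0\le C\|(n-c,\,P-P_0,\,J)\|_0+\|G\|_0.\tag{3.10}$$

**Step 5 – The initial layer and Theorem 2.3.** Choose $\beta$ so small that Lemma 3.5 holds with exponent $4\beta$ and $V^0$ ranges in a compact subset of $\mathcal O_\beta$. Put $\tau=t/\varepsilon^2$ and fix $\tau_0$. The difference $f=F-F^h$ solves
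$$\partial_\tau f+\varepsilon v\cdot\nabla f=Q(F^h,f)+Q(f,F^h)+Q(f,f)-\varepsilon v\cdot\nabla F^h .$$
Estimate it in $H^3$ with an exponent decreasing from $3\beta$ to $2\beta$. The resulting damping absorbs the $|\cdot|_+$ norms in (3.1), because for every $\iota>0$
$$|f|_+^2\le\iota|E^{1/2}f|^2+C_\iota|f|^2.\tag{3.11}$$
For small $\varepsilon$, the solution therefore exists up to $\tau_0$, with $\|f\|_3\le C_{\tau_0}\varepsilon$.

The conservation laws give
$$\partial_\tau\mathsf j=-\operatorname{div}\langle mv\otimes v,F\rangle,\qquad\partial_\tau p=-\tfrac13\operatorname{div}\langle m|v|^2v,F\rangle.$$
Both right-hand sides vanish on $M_{V^0}$, since $P_0$ is constant. At $t_0=\tau_0\varepsilon^2$ we thus have
$$\|(\mathsf j,p)\|_1\le C\|f^{\rm in}\|_1+C\int_0^\infty\|\nabla(F^h-M_{V^0})\|_1\,d\tau+C_{\tau_0}\varepsilon,\tag{3.12}$$
$$\|G\|_2\le Ce^{-\lambda\tau_0}+C_{\tau_0}\varepsilon,\qquad\|V-V^0\|_2+\varepsilon\|\nabla^3\Psi\|_0\le C_{\tau_0}\varepsilon .$$
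Hence $\mathcal E(t_0)\le A'$ for small $\varepsilon$, with $A'$ *independent of $\tau_0$*. Take $\delta'$ from Step 1(b), then $\tau_0$ large, then $\varepsilon_0$ small. Step 1(b) applies from time $t_0$.

On $[0,t_0]$ we have $\mathcal E\le C$ and $\mathcal D\le C\varepsilon^{-2}$. So Step 3 applies from time $0$, with $d_0\le C\varepsilon$. Estimates (3.8)–(3.10) give the stated bound.

For the global statement, split the integral in (3.12) at $\tau_0$. By Lemma 3.5 it is at most $C_{\tau_0}\delta+Ce^{-\lambda\tau_0}$. Choose $\tau_0$ large, then $\delta$ and $\varepsilon_0$ small. Both $\mathcal E(t_0)$ and $Y(t_0)\le C_{\tau_0}\delta^2$ are then small. Steps 1(a), 2 and 3 apply on $[t_0,\infty)$. ∎

## 4. Comparison with the Maxwell–Stefan system

We prove Theorem 2.2. Throughout this section $\theta=1$.

**Step 1 – Variational formulas.** For a pair $(i,j)$, let $\mathbb E$ be the expectation for independent $v,v_*$ with laws $M_i/n_i$ and $M_j/n_j$. For $\phi=(\phi_i)$, put $\Phi=\phi_i(v)+\phi_j(v_*)$. The Dirichlet form is
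$$\mathfrak D(\phi)=-\langle\phi,L(M\phi)\rangle=\frac14\sum_{i,j}n_in_j\,\mathbb E\!\int B_{ij}(\Phi'-\Phi)^2d\sigma .$$
By (2.1),
$$\mathfrak a(X):=(DX,X)_S=\sup_\phi\big[2\langle v_1\ell_XM,\phi\rangle-\mathfrak D(\phi)\big].$$
Let $X^\circ=X-nX_{\rm tot}/n_{\rm tot}$ be the $S$-orthogonal projection onto isothermal vectors. Then
$$\mathfrak a_0(X):=(D_0X^\circ,X^\circ)_S=\sup_{u\in\mathbb R^N}\big[2X^\circ\!\cdot u-\mathfrak F(u)\big],\qquad\mathfrak F(u)=\frac12\sum_{i,j}n_in_j\frac{(u_i-u_j)^2}{\Delta_{ij}}.$$
For $\phi_i=m_iv_1u_i$ we have $\Phi'-\Phi=m_{ij}(u_i-u_j)(r'-r)_1$, where $r'=|r|\sigma$. It follows that $\mathfrak D(\phi)=\mathfrak F(u)$. Also $\langle v_1\ell_XM,\phi\rangle=X^\circ\!\cdot u$. Therefore
$$\mathfrak e:=\mathfrak a-\mathfrak a_0\ge0\quad\text{on all of }\mathbb R^N.$$

Suppose $\mathfrak e(X)=0$ for some isothermal $X\ne0$. Then a function $\phi$ of this form is a maximizer, with $u$ non-constant. Its Euler–Lagrange equation is
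$$\sum_jn_jm_{ij}b_{ij}^{(1)}(u_i-u_j)\,\mathbb E\big[|r|^\gamma r_1\,\big|\,v\big]=v_1X_i/n_i .$$
Choose $i$ with $u_i$ maximal. The left side then grows like a positive multiple of $|v|^\gamma v_1$, which forces $\gamma=0$.

**Step 2 – The upper bound.** Let $\chi$ be $r_1$ times a function of $|r|$, and set $\tilde\chi=\chi|r|^{-\gamma}/b^{(1)}_{ij}$. Then $\int B_{ij}(\tilde\chi-\tilde\chi')\,d\sigma=\chi$. By reversibility of collisions,
$$\mathbb E[\chi\Phi]=\frac12\mathbb E\!\int B_{ij}(\tilde\chi'-\tilde\chi)(\Phi'-\Phi)\,d\sigma .$$
The same identity holds with $\tilde\chi$ in place of $\Phi$. The Cauchy–Schwarz inequality thus gives
$$(\mathbb E[\chi\Phi])^2\le\frac{\mathbb E[\chi^2|r|^{-\gamma}]}{b^{(1)}_{ij}}\cdot\frac12\mathbb E\!\int B_{ij}(\Phi'-\Phi)^2d\sigma.\tag{4.1}$$
Take $\chi=r_1$ and set $u_i=n_i^{-1}\int v_1\phi_iM_i\,dv$. Then $\mathbb E[\chi\Phi]=u_i-u_j$. The Gaussian moments satisfy
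$$m_{ij}^2\,\mathbb E|r|^{2+\gamma}\,\mathbb E|r|^{2-\gamma}=9K_\gamma,$$
so the first factor in (4.1) is exactly $K_\gamma\Delta_{ij}$. Summing over pairs gives
$$\mathfrak D(\phi)\ge\mathfrak F(u)/K_\gamma\qquad\text{for every }\phi .$$
For isothermal $X$ we have $\langle v_1\ell_XM,\phi\rangle=X\cdot u$. Hence $\mathfrak a(X)\le K_\gamma\mathfrak a_0(X)$.

If $\gamma=0$, the nonnegative form $\mathfrak e$ vanishes on isothermal vectors. These vectors lie in its kernel, so $DX=D_0X$. By uniqueness, (2.2) and (1.2) then have the same solution for isothermal data.

**Step 3 – The Lorentz limit.** Take $N=2$, $n_1+n_2=1$, $m_1=1$ and $m_2\to\infty$. Let $b_{12}=b_{22}=b$ with $b^{(1)}=1$, and let $b_{11}=b/m_2$. Write $X=\xi(1,-1)-\vartheta n$, so that
$$|X|_S^2=\frac{\xi^2}{n_1n_2}+\frac52\vartheta^2,\qquad\ell_{X,1}=\ell(v):=\frac\xi{n_1}+\vartheta\,\frac{|v|^2-5}2.$$
We claim that
$$\mathfrak a(X)\longrightarrow\frac{n_1}{n_2}\mathbb E\big[v_1^2|v|^{-\gamma}\ell^2\big]=\frac{n_1k}{n_2}\Big[\Big(\frac\xi{n_1}-\frac{\gamma\vartheta}2\Big)^2+\frac{5-\gamma}2\vartheta^2\Big],\qquad k=\frac{\mathbb E|v|^{2-\gamma}}3.\tag{4.2}$$
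The equality holds because $|v|^2/2$ has a Gamma law of shape $(5-\gamma)/2$ under the weight $v_1^2|v|^{-\gamma}$.

For the lower bound, use the test function $\phi=(v_1|v|^{-\gamma}\ell/n_2,\,0)$. Since $v_*\to0$ and $v'\to|v|\sigma$, dominated convergence gives the value in (4.2).

For the upper bound, set $q_i=n_i^{-1}\int v_1(E_i-\frac52)\phi_iM_i\,dv$. The spectral gap for the self-collisions of species 2 gives, after scaling, $q_2^2\le Cm_2^{\gamma/2-1}\mathfrak D(\phi)$. The function $y_1(|y|^2-5)$ is a Hermite polynomial of degree three, so
$$\mathbb E\Big[r_1\frac{m_{12}|r|^2-5}2\,\Phi\Big]=m_{12}^2\,q_1-(m_{12}/m_2)^2q_2 .$$
Thus $q_1^2\le C\mathfrak D(\phi)$ by (4.1). Since $m_{12}\to1$,
$$\langle v_1\ell_XM,\phi\rangle=\xi(u_1-u_2)+\vartheta(n_1q_1+n_2q_2)=n_1\mathbb E\big[r_1\ell(\sqrt{m_{12}}\,r)\Phi\big]+o(1)\,\mathfrak D(\phi)^{1/2}.$$
A second application of (4.1) proves (4.2).

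Meanwhile $\mathfrak a_0(X)\to k\xi^2/(K_\gamma n_1n_2)$. Taking $\vartheta=0$ shows that $K_\gamma$ is optimal. This completes part (i).

**Step 4 – The evolution.** Freeze $D$, $D_0$ and $S$ at $\mu$. Let $X$ and $X_0$ solve
$$\partial_tX=D\Delta X,\qquad\partial_tX_0=D_0\Delta X_0,$$
both with the isothermal datum $X^{\rm in}=n^{\rm in}-c_\infty$.

The function $c-c_\infty-X$ has zero mean. It solves the first equation with source
$$\operatorname{div}\big[(D(c,P_\infty)-D)\nabla c-(c-c_\infty)\bar u^\varepsilon\big].$$
By Step 2 of Section 3.2, it is $O(a^2)$ in $L^\infty_tL^2_x$. The same holds for $c^{\rm MS}-c_\infty-X_0$. Theorem 2.1(ii) and a Taylor expansion of $M_V$ now give
$$\|F-M_{(c^{\rm MS},P_\infty)}\|_\mu=\|X-X_0\|_S+O\big(a^2+a\varepsilon+\|G^{\rm in}\|_0e^{-\lambda t/\varepsilon^2}\big).\tag{4.3}$$
Put $z=X-X_0$, and write $\mathfrak e(\cdot,\cdot)$ for the polar form of $\mathfrak e$. Then
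$$\frac12\frac d{dt}\|z\|_S^2=-\int\big[\mathfrak a_0(\nabla z)+\mathfrak e(\nabla z)+\mathfrak e(\nabla X_0,\nabla z)\big]\le\frac14\int\mathfrak e(\nabla X_0).$$
By part (i), the right side is at most
$$\frac{K_\gamma-1}4\int\mathfrak a_0(\nabla X_0)=-\frac{K_\gamma-1}8\,\frac d{dt}\|X_0\|_S^2.$$
Hence $\|z\|_S\le\frac12\sqrt{K_\gamma-1}\,\|X^{\rm in}\|_\mu$, which proves (ii).

In the setting of (iii), [BB, Theorem 2.1] gives $u_i=O(\varepsilon)$ uniformly in $(t,x)$. Consequently $a=O(\varepsilon)$, while $G^{\rm in}$ and $M^\varepsilon-M_{(c^{\rm MS},P_\infty)}$ are $O(\varepsilon^2)$. By (4.3),
$$\mathrm{err}=\sup_t\|z\|_S/\|X^{\rm in}\|_\mu .$$
If $z\equiv0$, then $\mathfrak e(\nabla X_0)=0$. For $\gamma>0$ this is impossible, because $\tilde c^{\,\rm in}$ is nonzero with zero mean. The series of $K_\gamma$ in $\gamma^2$ has positive coefficients, so $K_\gamma-1\le\gamma^2(K_1-1)$. This gives the bound $0.182\gamma$.

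For the lower bound, choose $n_1/n_2=10/(10-2\gamma+\gamma^2)$ in (4.2). In $S$-orthonormal coordinates, the limit of $D$ is
$$k\begin{pmatrix}1&-s\\-s&1\end{pmatrix},\qquad s=\frac\gamma{\sqrt{10-2\gamma+\gamma^2}}\ge\frac\gamma{\sqrt{10}}.$$
Take $X^{\rm in}$ proportional to $\cos x_1$. At time $1/k$, the temperature component of $X$ has relative size $e^{-1}\sinh s\ge0.116\gamma$. That of $X_0$ is zero. ∎

## 5. Technical proofs

### 5.1. Proof of Lemma 3.1

Test $Q$ against $e^{\beta E}\phi$, and write $\tilde f=e^{\beta E/2}f$. The gain term is
$$\int B_{ij}\,\tilde f_i(v)\,\tilde g_j(v_*)\,\tilde\phi_i(v')\,e^{-\beta E_*'/2}.$$
Apply Cauchy–Schwarz to $\tilde f\tilde g_*$ and $\tilde\phi'e^{-\beta E_*'/2}$, and use $B_{ij}\le C(\langle v\rangle^\gamma+\langle v_*\rangle^\gamma)$. This gives (3.1) for the gain term.

For (3.2), use instead
$$B_{ij}\,e^{-\beta E_*'/2}\le C(\langle v\rangle\langle v_*\rangle\langle v'\rangle)^{\gamma/2}.$$
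Fix $v_*$, or alternatively fix $v$, together with the deviation angle $\vartheta$. After averaging over the azimuth, $v'$ minus the fixed velocity is a rotation of $r$, dilated by a factor at least $\lambda(1\pm\cos\vartheta)^{1/2}$. This average is bounded on $L^2$, with norm at most $C(1\pm\cos\vartheta)^{-3/4}$. That bound is integrable on $\mathbb S^2$, which proves (3.2) for the gain term.

For the loss term, both estimates follow from $B_{ij}\le C\langle v\rangle^\gamma\langle v_*\rangle^\gamma$. ∎

### 5.2. Proof of Lemma 3.2

Write $L=-\nu+\mathsf K$, where $\nu\asymp\langle v\rangle^\gamma$. We use the known fact that $\mathsf K$ is compact on $L^2(M^{-1}dv)$ for such kernels [BGPS, Be]. By Weyl's theorem, $-L$ is coercive modulo its kernel, with the weight $\langle v\rangle^\gamma$. Scaling in $\theta$ and comparison in $n$ make this uniform on $\mathcal K$.

For large $R$, define
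$$\chi_R(E)=\min\{1,(2-\log E/\log R)_+\},\qquad W=M^{\chi_R}e^{-\beta(1-\chi_R)E}.$$
Uniformly in $R$, we have $W_i\asymp e^{-\omega(E_i)}$ with $\omega(E)=(\chi_R/\theta+\beta(1-\chi_R))E$. Since $|E\chi_R'|\le1/\log R$ and $\beta\theta<2$, there is $b_0>0$ such that
$$b_0\le\omega'\le2/\theta-b_0.$$

Consider $\mathsf K_W=W^{-1/2}\mathsf KW^{1/2}$. In either gain term, let $E_1$ be the energy in the Maxwellian and $E_2$ the energy in the argument. Then $E-E_2=E_1-E_*$. The weights contribute at most
$$C\exp\Big(-\frac{E_1}\theta+\frac{\omega(E)-\omega(E_2)}2\Big)\le Ce^{-b_0(E_1+E_*)/2}.$$
Similarly, the weights in the loss part of $\mathsf K_W$ contribute at most $Ce^{-b_0(E+E_*)/2}$.

Thus $\mathsf K_W$ and $\mathsf K_M=M^{-1/2}\mathsf KM^{1/2}$ are dominated by $C\hat{\mathsf K}$, where $\hat{\mathsf K}$ is the sum of the absolute values of the three symmetrized terms at temperature $1/b_0$. Its loss part is Hilbert–Schmidt, so $\hat{\mathsf K}$ is compact. The kernels of $\mathsf K_W$ and $\mathsf K_M$ agree when both the input and the output energies are at most $R$. Hence
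$$\|\mathsf K_W-\mathsf K_M\|\le C\big(\|1_{E>R}\hat{\mathsf K}\|+\|\hat{\mathsf K}1_{E>R}\|\big)\longrightarrow0.$$

The functions $\sqrt W$, $\sqrt M$ and $M/\sqrt W$ coincide for $E\le R$, and all are $O(e^{-b_0E/2})$. This gives (3.4). It also shows that, when $\Pi G=0$, the projection of $G/\sqrt W$ onto $\ker(\nu-\mathsf K_M)$ is $o(1)|G|_W$. Estimate (3.3) follows.

Finally, apply (3.3) with exponent $\beta/2$. Given $f$ with zero moments, the Lax–Milgram lemma provides $G$ with zero moments such that $(LG-f)/W$ is a collision invariant. As $LG-f$ has zero moments, it vanishes. The smoothness of $V\mapsto L_V$ follows from (3.1), and it passes to the inverse. ∎

### 5.3. Proof of Lemma 3.3

Because $\beta'<0$, the energy estimate for free transport controls
$$\|F\|_{\mathcal Z}^2=\sup_{t\le T}\|F\|_s^2+\int_0^T\|\langle v\rangle F\|_s^2.$$
Since $\gamma\le1$, we have $\int_0^T\|F\|_{s,+}^2\le T^{1/2}\|F\|_{\mathcal Z}^2$. By (3.1) and the algebra property of $H^s$, each trilinear term in the energy estimate is bounded by $CT^{1/2}$ times the product of three $\mathcal Z$ norms.

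Consider the iteration that treats the gain term explicitly and the loss term linearly implicitly. It preserves positivity, and it is a contraction for $T$ small in terms of the initial norm. The same difference estimate, with a smaller exponent, gives uniqueness among all solutions. ∎

### 5.4. Proof of Lemma 3.5

The hypotheses confine $V^0$ to a compact subset of $\{n_i>0,\ P>0\}$. In Steps 1–3 we fix $x$ and write $F$ for $F^h$. We use the $H$-theorem and the characterization of equilibria as Maxwellians [DMS].

**Step 1 – Gaussian moments.** Let $E_T=E+E_*$. The energy $E'$ is affine in $\sigma$ and at most $E_T$. Its mean over $\sigma$ is at most $(1-\lambda)E_T$. Hence $E'\le E_T\big(1-\lambda(1-(\sigma\cdot\sigma_0)_+)\big)$ for some unit vector $\sigma_0$, and
$$\int E'^{\,l}\,d\sigma\le CE_T^{\,l}/l\qquad(l\ge1).$$
For small $\beta_1>0$, set
$$\phi_k(E)=\sum_{l=1}^k\frac{(\beta_1E)^l}{l!},\qquad Y=\langle\phi_k,F\rangle,\qquad Y_\gamma=\langle\langle v\rangle^\gamma\phi_k,F\rangle.$$
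Given $\iota>0$, there is $\Lambda$ such that, for all large $k$ and $y=\beta_1E_T$,
$$\sum_{l=1}^k\frac{y^l}{l\cdot l!}\le\iota\sum_{l=0}^k\frac{y^l}{l!}+\Lambda y\,1_{y\le\Lambda}\le\iota\,(1+\phi_k(E))(1+\phi_k(E_*))+\Lambda y\,1_{y\le\Lambda}.$$
On $\{y\le\Lambda\}$ we have $B_{ij}\le C_\Lambda\beta_1^{-1/2}$. By conservation of mass and energy, the last term therefore contributes at most $C_\iota\beta_1^{1/2}$ to $Y'$. The same conservation laws bound the collision frequency from below by $\lambda\langle v\rangle^\gamma$ for large $|v|$. Thus
$$Y'\le C\iota(1+Y)(1+Y_\gamma)+C_\iota\beta_1^{1/2}-\lambda Y_\gamma .$$
Choose $\iota$ small, and then $\beta_1$ small. Then $Y(0)<1$, and $Y'<0$ whenever $Y=1$. Letting $k\to\infty$ gives $|F|_{L^1_{\beta_1}}\le C$.

**Step 2 – $L^2$ bounds.** Use an exponent decreasing from $\beta_1/2$ to $\beta_1/4$. By the entropy bound, the collision frequency is at least $\lambda\langle v\rangle^\gamma$ for all $v$. Together with Step 1, the entropy bound also gives, for large $\Lambda$,
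$$|F1_{F>\Lambda}|_{L^1_\beta}\le C(\log\Lambda)^{-1/2},\qquad|F1_{F\le\Lambda}|_+^2\le C\Lambda.$$
Split the second argument of $Q^+(F,F)$ accordingly, and apply (3.2):
$$\frac d{d\tau}|F|^2+\lambda|F|_+^2\le C(\log\Lambda)^{-1/2}|F|_+^2+C\Lambda^{1/2}|F|_+ .$$
So $F$ is global and uniformly bounded in $\mathcal X_{\beta_1/4}$.

**Step 3 – Relaxation.** We claim that the relative entropy of $F$ with respect to $M_{V^0}$ tends to zero, uniformly over $x$ and over the data. If not, the $H$-theorem provides states $f^k$ that satisfy the bounds above, with relative entropy bounded below and entropy production tending to zero.

By Cauchy–Schwarz, $Q_{ii}(f^k_i,f^k_i)\to0$ in $L^1$. For square-integrable $b_{ii}$, the theorem of Bouchut and Desvillettes [BD] gives
$$\|\nabla_vQ_{ii}^+(f,f)\|_{L^2}\le C\|\langle v\rangle^2f\|_{L^2}^2.$$
The self-collision frequencies $\nu_{ii}(f^k)$ are equicontinuous and bounded below. Hence
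$$f_i^k=(Q^+_{ii}-Q_{ii})/\nu_{ii}$$
is precompact in $L^1$. By Fatou's lemma, any limit has zero entropy production, and so is the Maxwellian with the limiting moments. The weighted $L^2$ bound then forces the relative entropies to tend to zero, a contradiction.

Let $f=F-M_{V^0}$. The Csiszár–Kullback inequality and Step 1 give $|f|_{L^1_\beta}\to0$ uniformly, for small $\beta$. Moreover $\Pi f=0$ and $\partial_\tau f=Lf+Q(f,f)$. By (3.2) and (3.3),
$$\frac d{d\tau}|f|_W^2+\big(\lambda-C|f|_{L^1_\beta}\big)|f|_{W,+}^2\le0.$$
After decreasing $\beta$, we obtain $\sup_x|f|_+\le Ce^{-\lambda\tau}$.

**Step 4 – Derivatives.** Estimate (3.1) and the Gagliardo–Nirenberg inequality give
$$\|\nabla^kQ(f,f)\|_{0,-}\le C\sup_x|f|_+\,\|\nabla^kf\|_{0,+}.$$
Apply this to $F^h$, with a decreasing exponent and (3.11). Grönwall's lemma gives the last two bounds of the lemma.

Now apply it to $f$. Since $V^0\in W^{2,\infty}$, we have $\|[\partial^\alpha,L]f\|_{0,-}\le C\|f\|_{|\alpha|-1,+}$ for $1\le|\alpha|\le2$. For small $\iota$, the sum $\sum_{|\alpha|\le2}\iota^{|\alpha|}\|\partial^\alpha f\|_W^2$ therefore decays exponentially after a fixed time. ∎

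## Appendix A. Proof of the a priori energy estimates

We prove Proposition 3.4. The symbols $\lesssim$ and $O(\cdot)$ allow constants depending on $\Lambda$, whereas $C$ and $\lambda$ do not depend on it. The terms produced by $\beta'(t)$ have a favourable sign and are dropped.

### A.1. Equations and remainders

Let
$$\psi=(\mathbf e_1,\dots,\mathbf e_N,\tfrac13m|v|^2),\qquad e=\rho^{-1}(n,\tfrac53P),$$
$$\mathsf A=m(v\otimes v-\tfrac13|v|^2I),\qquad\mathsf B=\tfrac13m|v|^2v.$$
Write $Z_V$ for the derivative of $Z$ in $V$ at fixed $J$. Taking moments of (1.1), and applying $I-\Pi$ to it, gives
$$\partial_tV+\operatorname{div}(e\,\mathsf j+\langle v\psi,g\rangle)=0,\qquad\partial_tJ+\nabla p+\operatorname{div}\langle\mathsf A,g\rangle=0,\tag{A.1}$$
$$\varepsilon\partial_tG+(I-\Pi)v_k(\Xi\partial_kU+\partial_kG)=Lg+Q(H,h)-\varepsilon Z_V\partial_tV-(I-\Pi)v_kZ_V\partial_kV.\tag{A.2}$$

We organize the nonlinear terms by means of the pointwise majorants
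$$\Psi_1=|\nabla\Psi|+\varepsilon|\nabla^2\Psi|+|\mathsf j|,\qquad\Psi_2=|\nabla^2\Psi|+\varepsilon|\nabla^3\Psi|+|\nabla p|+\Psi_1^2,$$
$$\Theta_0=|\Theta|,\qquad\Theta_1=|\nabla\Theta|+(1+\Psi_1)\Theta_0,\qquad\Theta_2=|\nabla^2\Theta|+(1+\Psi_1)\Theta_1+\Psi_2\Theta_0,$$
$$\mathcal N=\Psi_1\Theta_1+\Psi_2\Theta_0+\mathfrak h\,\Theta_2\lesssim\Theta_2 .$$
The Sobolev embeddings give
$$\|\Psi_1\|_{L^6}+\|\Psi_2\|_{L^2}\lesssim\mathcal E^{1/2},\qquad\|\Theta_0\|_{L^\infty}+\|\Theta_1\|_{L^4}\lesssim\mathcal B,\qquad\|\Theta_2\|_{L^2}\lesssim\mathcal D^{1/2}.$$
By Hölder's inequality,
$$\int\big(\mathcal N\,\Theta_2+\Psi_2\Theta_1^2\big)\,dx\le\mathcal R.\tag{A.3}$$
Since $|\Psi|+\varepsilon|\nabla\Psi|\lesssim1$, the chain rule and (A.1) yield
$$|\nabla^kh|_++|\nabla^{k+1}F|_++|\nabla^{k+1}H|_+\lesssim\Theta_k\quad(0\le k\le2),$$
$$|\nabla^kH|+\varepsilon|\nabla^{k+1}F|+\varepsilon|\nabla^{k+1}H|\lesssim\Psi_k,\qquad|\nabla^{k-1}\partial_tV|\lesssim\Theta_k\quad(k=1,2),$$
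and $\varepsilon|\partial_tV|\lesssim|\nabla\Psi|$.

### A.2. The microscopic part in $L^2$

Test (A.2) with $g/W$. The transport term is skew-symmetric up to derivatives of $W$, and these are compactly supported in $v$. Their contribution, like those of the terms containing $Z_V$, is pointwise $O(\mathfrak h|\nabla\Psi||g|)$. The quadratic term contributes $O(\mathfrak h|h|_+|g|_+)$. The remaining linear terms contribute at most $C|\nabla\Psi||g|$. Now (3.3) gives (3.6).

### A.3. Second derivatives

In A.3–A.5, the constants $C$ and $\lambda$ are also independent of $\varsigma$. Put
$$\mathcal G^2=\|\nabla^2g\|_{W,+}^2+\|\nabla^3G\|_{W,+}^2 .$$

For $|\alpha|=2$, differentiating (A.2) gives
$$\varepsilon\partial_t\partial^\alpha G+(I-\Pi)v_k(\Xi\partial_k\partial^\alpha U+\partial_k\partial^\alpha G)=L\partial^\alpha g+O(\mathcal N)$$
in the norm $|\cdot|_-$. Here, when (3.1) is applied to $\varepsilon^{-1}Q(H,H)$, the factor $\varepsilon^{-1}$ is placed on the argument that carries $|\cdot|_+$.

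Test with $\partial^\alpha g/W$. The derivatives of $W$ contribute $O(\Psi_2\Theta_1^2+\Psi_1\Theta_1\Theta_2)$. Since $\Pi\partial^\alpha g=0$, estimate (3.4) shows that the other transport terms equal
$$\int\big\langle v_k\Xi\partial_k\partial^\alpha U/M,\ \partial^\alpha g\big\rangle\,dx,\tag{A.4}$$
up to an error at most $C\varsigma\mathcal G(\mathcal G+\|\nabla^3U\|_0)$.

Next, differentiate (A.1) and test with $\partial^\alpha U$ in the scalar product $S$. The commutator is
$$\operatorname{div}\partial^\alpha(e\,\mathsf j)-e\operatorname{div}\partial^\alpha\mathsf j=O(\Psi_1\Theta_2+\Psi_2\Theta_1+\Theta_0\Theta_2).$$
It is multiplied by $|\nabla^2V|\le\min(\Psi_2,\Theta_1)$, so (A.3) covers it. The term containing $\partial_tS$ is covered in the same way.

The matrix $S$ is block diagonal in $(V,J)$, with $J$-block $I/(\rho\theta)$. Also $\Xi(e,0)=2EM/(3\rho\theta)$, which gives $(e,\dot V)_S=\dot P/(\rho\theta)$. The singular fluid terms therefore add up to
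$$\int\frac{\operatorname{div}(\partial^\alpha P\,\partial^\alpha\mathsf j)}{\rho\theta}\,dx=O\Big(\int\Psi_1\Theta_1\Theta_2\Big).$$
The terms in $g$ equal $\int\langle\Xi\partial^\alpha U/M,\,v_k\partial_k\partial^\alpha g\rangle$. After an integration by parts they cancel (A.4), up to the same remainder.

### A.4. Third derivatives

For $|\alpha|=3$, apply $\partial^\alpha$ to (1.1) and test with $\varepsilon^2\partial^\alpha F/W$. The derivatives of $W$ contribute $O(\varepsilon|\nabla\Psi||\nabla^3F|^2)=O(\Theta_0\Psi_2\Theta_2)$. Furthermore,
$$\partial^\alpha F=\Xi\partial^\alpha U+\partial^\alpha G+O(\mathcal N),\qquad\partial^\alpha Q(F,F)=L\partial^\alpha G+O(\mathcal N),$$
in the norms $|\cdot|_+$ and $|\cdot|_-$ respectively. For the terms with three derivatives on one factor, we used $|\nabla^3M||G|_+\lesssim\Psi_2\Theta_0$ and $|\nabla^3H||H|_+\lesssim\Psi_2\Theta_0$.

As $L\partial^\alpha G$ has zero moments, (3.3) and (3.4) give
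$$|(L\partial^\alpha G,\Xi\partial^\alpha U)_W|\le C\varsigma|\partial^\alpha G|_{W,+}|\partial^\alpha U|.$$
Define
$$\mathcal L_0=\sum_{|\alpha|=2}\big(\|\partial^\alpha U\|_S^2+\|\partial^\alpha G\|_W^2\big)+\varepsilon^2\sum_{|\alpha|=3}\|\partial^\alpha F\|_W^2 .$$
Together with A.3, we have shown
$$\frac d{dt}\mathcal L_0+\lambda\mathcal G^2\le C\varsigma\big(\mathcal G^2+\|\nabla^3U\|_0^2\big)+\mathcal R.\tag{A.5}$$

### A.5. Dissipation of the fluid part

Let $\Sigma y=\nabla y+\nabla y^T-\frac23(\operatorname{div}y)I$ and $\mathcal J=\langle v\psi,H\rangle$. Testing (1.1) with $\mathsf A$ and with $v\psi$ gives
$$\varepsilon\partial_t\langle\mathsf A,G\rangle+\Sigma(PJ/\rho)+\operatorname{div}\langle v\mathsf A,G\rangle=\langle\mathsf A,Lg+Q(H,h)\rangle,$$
$$\varepsilon\partial_t\mathcal J+\tfrac13\nabla\langle|v|^2\psi,M\rangle+\operatorname{div}\langle v\otimes v\,\psi,G\rangle=\langle v\psi,Lg+Q(H,h)\rangle .$$
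Set
$$I_1=\varepsilon\sum_{|\alpha|=2}\int\partial^\alpha\langle\mathsf A,G\rangle:\Sigma\partial^\alpha J,\qquad I_2=\varepsilon\sum_{|\alpha|=2}\int(\partial^\alpha\mathcal J,\nabla\partial^\alpha V)_S.$$
We use two positivity facts. Korn's inequality gives $\|\Sigma y\|_0\ge\|\nabla y\|_0$. Also
$$\big(\dot V,\langle|v|^2\psi,\Xi\dot V\rangle\big)_S=\langle|v|^2,(\Xi\dot V)^2/M\rangle\ge\lambda|\dot V|^2 .$$
When the time derivative falls on the second factor of $I_1$ or $I_2$, we integrate by parts and use (A.1), noting that $\varepsilon\partial_tV=-\operatorname{div}\mathcal J$. All commutators are covered by (A.3). We obtain
$$I_1'+\lambda\|\nabla^3J\|_0^2\le C\mathcal G^2+C\mathcal G\|\nabla^3V\|_0+\mathcal R,$$
$$I_2'+\lambda\|\nabla^3V\|_0^2\le C\mathcal G^2+C\|\nabla^3J\|_0^2+\mathcal R.$$
A linear combination $I$ of $I_1$ and $I_2$ therefore satisfies
$$I'+\|\nabla^3U\|_0^2\le C\mathcal G^2+\mathcal R.$$
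Moser's inequality gives $|I|\le C\mathcal L_0$.

Add a small multiple of $I$ to $\mathcal L_0$, and *then* fix $\varsigma$ small in (A.5). Next add a small multiple of $\|G\|_W^2$, using (3.6) and Poincaré's inequality, and add the constant $|\bar J/\varepsilon|^2$. By Moser's inequality, the resulting functional $\mathcal L_1$ satisfies
$$\mathcal L_1\asymp\|\Psi\|_2^2+\varepsilon^2\|\nabla^3\Psi\|_0^2+|\bar J/\varepsilon|^2,\qquad\mathcal L_1'+\lambda\mathcal D_1\le\mathcal R,\tag{A.6}$$
where $\mathcal D_1=\|\nabla U\|_2^2+\|\nabla G\|_{2,+}^2+\|g\|_{2,+}^2$.

### A.6. The acoustic variables

Let $\varrho=3\rho/(5P)$ and $\zeta=nP^{-3/5}$. The operator $\mathcal T$ commutes with orthogonal changes of $v$. Hence $\langle\mathsf A,\mathcal T(v\cdot\nabla M)\rangle$ and $\langle\mathsf B,\mathcal T(v\cdot\nabla Z)\rangle$ vanish by parity, and
$$\langle\mathsf A,\mathcal T(v\cdot\nabla Z)\rangle=\eta\,\Sigma J+O(|\nabla V||J|),\qquad\langle\mathsf B,\mathcal T(v\cdot\nabla M)\rangle=\sum_i\kappa_i\nabla\zeta_i+\kappa_0\nabla P .$$
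The coefficients are smooth functions of $V$.

The coefficient $\eta$ is a positive multiple of $\langle\mathsf A_{12},\mathcal T(\mathsf A_{12}M)\rangle$, so $\eta>0$. At fixed $\zeta$ we have $\partial_PM=2EM/(5\theta P)$. So $\kappa_0$ is a positive multiple of $\langle\mathsf B_1,\mathcal T(\mathsf B_1M)\rangle$, and $\kappa_0>0$.

In the equation for $\zeta$ that follows from (A.1), the terms in $\operatorname{div}\mathsf j$ cancel. Consequently
$$|\nabla\partial_t\zeta|\le C|\nabla^2g|+O(\mathcal N).$$

Introduce the corrected variables
$$y=\mathsf j-\operatorname{div}\langle\mathsf A,\mathcal TG\rangle-\varrho\sum_i\kappa_i\nabla\zeta_i,\qquad q=p-\operatorname{div}\langle\mathsf B,\mathcal TG\rangle,$$
and put $\Omega=\operatorname{curl}y$ and $d=\operatorname{div}(y/\varrho)$. They satisfy
$$|y|\lesssim\Psi_1,\qquad|\nabla q|\lesssim\Psi_2,\qquad|\nabla^k(y,q)|\lesssim\Theta_k\ \ (k\le2),\qquad\nabla\operatorname{div}y=\varrho\nabla d+O(\mathcal N).$$
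Insert (3.7) into the momentum and pressure equations in (A.1), and use $\operatorname{div}\Sigma=\frac43\nabla\operatorname{div}-\operatorname{curl}\operatorname{curl}$. We find
$$\partial_ty+\frac1\varepsilon\nabla q=\eta\Big(\frac43\varrho\nabla d-\operatorname{curl}\Omega\Big)+f_{\mathsf A}+\operatorname{div}\Gamma_{\mathsf A},$$
$$\partial_tq+\frac1\varepsilon d=\kappa_0\Delta q+f_{\mathsf B}+\operatorname{div}\Gamma_{\mathsf B}.$$
Here $\Gamma_\varphi=-\langle\varphi,\mathcal TQ(h,h)\rangle$, and
$$|f_{\mathsf A}|+|f_{\mathsf B}|\le C\big(|\nabla^3V|+|\nabla^3G|+|\nabla^2g|\big)+O(\mathcal N),\qquad\|\Gamma_\varphi\|_2\lesssim\mathcal B\,\mathcal D^{1/2}.$$
The linear terms in $f_{\mathsf A},f_{\mathsf B}$ have four sources:

- the term $\mathcal T(v\cdot\nabla g)$ in (3.7);
- the term $\nabla\partial_t\zeta$;
- the replacement of $(\mathsf j,p)$ by $(y,q)$ in the diffusion terms;
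- the same replacement in the singular terms, where $G/\varepsilon=g$ appears with two derivatives.

We never integrate the terms $\Gamma_\varphi$ by parts. They then contribute $O(\mathcal E^{1/2}\|\Gamma_\varphi\|_2)\le\mathcal R$ to the estimates below.

Take the curl of the first equation, which removes the singular term. After an integration by parts, $\int\eta\varrho\,\nabla d\cdot\operatorname{curl}\Omega=O(\int\mathcal N\Theta_2)$. Hence
$$\frac d{dt}\|\Omega\|_0^2+\lambda\|\nabla\Omega\|_0^2\le C\mathcal D_1+\mathcal R.$$
Next differentiate $\int(d^2+|\nabla q|^2/\varrho)$. Its singular terms cancel exactly, since
$$\int\Big(\nabla d\cdot\frac{\nabla q}\varrho+d\operatorname{div}\frac{\nabla q}\varrho\Big)=0 .$$
The terms containing $\partial_t\varrho$ are $O(\Psi_1\Theta_1\Theta_2+\Psi_2\Theta_1^2)$. Thus
$$\frac d{dt}\int\Big(d^2+\frac{|\nabla q|^2}\varrho\Big)+\lambda\big(\|\nabla d\|_0^2+\|\Delta q\|_0^2\big)\le C\|\nabla\Omega\|_0^2+C\mathcal D_1+\mathcal R.$$
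Let $\mathcal L_2$ be the last functional plus a large multiple of $\|\Omega\|_0^2$. Returning to the variables $(\mathsf j,p)$, we get
$$\mathcal L_2'+\lambda\|\nabla^2(\mathsf j,p)\|_0^2\le C\mathcal D_1+\mathcal R.\tag{A.7}$$

### A.7. Conclusion

Take $\mathcal L=\mathcal L_1+\iota\mathcal L_2$ with $\iota$ small. Then (A.6), (A.7) and Poincaré's inequality give (3.5). The bound $\mathcal L\le\Phi(\mathcal E)\mathcal E$ follows from the product rules.

For the converse, $\mathcal L_1$ controls $\|\Psi\|_2$, and hence $\|y-\mathsf j\|_1$, $\|q-p\|_1$ and the mean of $y$. The pressure is then controlled by $\|\nabla q\|_0$.

To control $y$, write $y=y_0+\nabla\phi$ with $\operatorname{div}y_0=0$. The norm $\|y_0\|_1$ is bounded by $\|\Omega\|_0$ and the mean of $y$. Testing
$$\operatorname{div}(\nabla\phi/\varrho)=d-\operatorname{div}(y_0/\varrho)$$
with $\phi$ bounds $\|y\|_0$. Finally,
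$$\|\operatorname{div}y\|_0\le C\|d\|_0+C\|\nabla V\|_{L^6}\|y\|_0^{1/2}\|y\|_1^{1/2},$$
which bounds $\|y\|_1$. Hence $\mathcal E\le\Phi(\mathcal L)\mathcal L$. ∎
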